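\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ubq}{\bar{q}}
\newcommand{\lbq}{\underline{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\bm{G}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bsigma}{\bm{\sigma}}
\newcommand{\bxi}{\bm{\xi}}
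\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}

\title{\bf A short proof of the El Alaoui--Sellke theorem\\ for the negative spherical perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random polyhedron $\{\bsigma\in\R^N:\bG\bsigma\ge\kappa\sqrt N\one\}$, where $\bG$ is an $M\times N$ Gaussian matrix, $M/N\to\alpha$ and $\kappa<0$. El Alaoui and Sellke proved that if the Parisi measure of this model is supported on an interval $[\lbq,\ubq]$, then a linear-time algorithm finds an approximately feasible point of norm about $\sqrt{\ubq N}$. We give a short self-contained proof of their theorem. Concavity turns the minimality of the Parisi measure into a Brownian martingale with $\alpha\E[W_t^2]\ge t$. A single Gram--Schmidt iteration, run at the times $t_k=\alpha\E[W_{t_{k-1}}^2]$, then reproduces this martingale on the rows of $\bG$. The proof needs no state evolution theorem, no discretization of a diffusion, and no regularity theory for the Parisi PDE with a general order parameter.
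\end{abstract}

\section{Introduction and main result}

Fix $\alpha>0$ and $\kappa\in\R$, set $M=\lfloor\alpha N\rfloor$, and draw $\bG\in\R^{M\times N}$ with independent $N(0,1)$ entries. The spherical perceptron problem asks for a vector of norm $\sqrt N$ that satisfies the $M$ inequalities
\begin{equation}\label{eq:perceptron}
\bG\bsigma\ge\kappa\sqrt N\,\one .
\end{equation}
For $\kappa\ge0$ the problem is essentially convex, and its capacity was predicted by Gardner~\cite{Gar88} and confirmed in~\cite{ST03,Sto13}. For $\kappa<0$ the origin satisfies~\eqref{eq:perceptron}, and the difficulty is to move far away from it. This regime was analyzed with the replica method by Franz et al.~\cite{FPS17}, who described it through a Parisi variational principle. Variational formulas for the free energy have recently been proved in~\cite{AL26,Ope26}; see~\cite{CM26} for an account.

El Alaoui and Sellke~\cite{ES22} showed that the Parisi principle yields an algorithm whenever its minimizer has no overlap gap. The set $\Lambda$ of such parameters $(\kappa,\alpha)$ and the number $\ubq\in(0,1)$ are recalled in Definition~\ref{def:nogap}. The purpose of this paper is to give a simpler proof of their theorem.

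\begin{theorem}[{\cite[Theorem 1]{ES22}}]\label{thm:main}
Let $(\kappa,\alpha)\in\Lambda$ and $\eps>0$. There is a deterministic algorithm that uses at most $C(\eps)MN$ operations and, on input $\bG$, returns $\bsigma\in\R^N$ such that
\[
\left|\frac{\|\bsigma\|_2}{\sqrt{\ubq N}}-1\right|\le\eps
\qquad\text{and}\qquad
\Big\|\Big(\kappa\one-\frac{1}{\sqrt N}\bG\bsigma\Big)_+\Big\|_2\le\eps\sqrt N
\]
with probability tending to one as $N\to\infty$.
\end{theorem}

Some comments on the statement are in order. As in~\cite{ES22}, we count operations on real numbers, and $C(\eps)$ may depend on $(\kappa,\alpha)$. The algorithm of~\cite{ES22} queries the solution of the Parisi problem. Ours uses that solution only through the choice of one polynomial, which does not depend on $N$. We make no claim about which pairs belong to $\Lambda$; see~\cite{AMZ25} for a numerical study of this question.

The original proof runs approximate message passing (AMP) in two stages. A fixed-point iteration in the style of Bolthausen~\cite{Bol14} reaches radius $\sqrt{\lbq N}$. Incremental AMP, which goes back to~\cite{Sub21,Mon19,AMS21}, then continues to radius $\sqrt{\ubq N}$. The analysis invokes state evolution~\cite{JM13}, matches the two stages, and compares the second with a diffusion. It rests on estimates for all spatial derivatives of the Parisi PDE and on a formula for the first variation of the Parisi functional. Later work has greatly widened the scope of this method. Montanari and Zhou~\cite{MZ24} describe the empirical distributions reached by two-stage AMP through a stochastic control problem, which they dualize to a Parisi-type formula. Huang, Sellke and Sun~\cite{HSS26} characterize the distributions reached by Lipschitz algorithms, using an incremental AMP that reveals the disorder gradually. We use none of these results.

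Our proof is based on three observations.
\begin{enumerate}
\item \emph{One stage suffices.} Let $W_t$ be a Brownian martingale with $\psi(t):=\alpha\E[W_t^2]>t$. On the grid $t_k=\psi(t_{k-1})$, each increment of $\sqrt\alpha\,W$ has exactly the variance of the next Brownian increment. This is the only relation an iterative algorithm has to respect, so the steps need not be small and there is no discretization error.
\item \emph{The rows can be made exactly independent.} With a little added noise, the iteration attaches independent Brownian paths to the rows of $\bG$. The law of large numbers then replaces state evolution.
\item \emph{Concavity replaces the first variation.} The terminal condition of the Parisi PDE is concave. This bounds the Parisi functional from above by an explicit functional that touches it at the minimizer, and only the explicit functional has to be differentiated.
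\end{enumerate}

Several ingredients come from earlier work. The martingale $W$ and the reason it satisfies the constraints are taken from~\cite{ES22}. The recursion $t_k=\psi(t_{k-1})$ and the convexity of $\psi$ appear in~\cite{Bol14} and in the first stage of~\cite{ES22}; the change here is to use this recursion as the clock for the whole algorithm. Our iteration is an adaptive form of Golub--Kahan bidiagonalization~\cite{GK65}, analyzed by Gaussian conditioning as in~\cite{Bol14,Lu21}. Completing the iterates to exact Gaussians with auxiliary noise is a known device; see~\cite{Ree25,HCKO26}. Creating slack and then approximating by functions of finitely many Brownian values is also done in~\cite{JL26}, for an online problem. The stochastic approach to the Parisi PDE and the form of the optimality conditions follow~\cite{AC15,JT17}, and our emphasis on martingales is in the spirit of~\cite{Mou23}.

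Apart from textbook stochastic calculus, we use two classical facts. The first is Pr\'ekopa's theorem~\cite{Pre73}: if $F:\R^2\to[0,\infty)$ is log-concave, then so is $x\mapsto\int F(x,y)\,\rmd y$. The second is that, for a Brownian motion $B$, polynomials in finitely many of the variables $(B_s)_{s\le T}$ are dense in $L^2(\sigma(B_s:s\le T))$; see~\cite[Chapter 2]{Jan97}.

\section{The Parisi variational formula}\label{sec:parisi}

We recall the definitions of~\cite{ES22}, and then state the only consequence of them that the algorithm needs. Throughout, $(B_t)_{t\ge0}$ is a standard Brownian motion with natural filtration $(\cF_t)$. For a square-integrable random variable named $W$ or $Z$, a time subscript denotes conditional expectation, as in $W_t=\E[W\,|\,\cF_t]$.

Let $\cU$ be the set of distribution functions $\gamma:[0,1]\to[0,1]$ of probability measures with compact support in $[0,1)$. Write $\lbq(\gamma)$ and $\ubq(\gamma)$ for the smallest and largest points of the support. The Parisi PDE is
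\begin{equation}\label{eq:pde}
\partial_t\Phi_\gamma+\frac12\Big(\partial_x^2\Phi_\gamma+\gamma(t)(\partial_x\Phi_\gamma)^2\Big)=0,
\qquad
\Phi_\gamma(\ubq(\gamma),x)=\log\P\big(x+B_{1-\ubq(\gamma)}\ge\kappa\big),
\end{equation}
on $[0,\ubq(\gamma)]\times\R$. When $\gamma$ is a step function, it is solved backwards in time by the Cole--Hopf formula: if $\gamma=m$ on $[t,s)$, then
\begin{equation}\label{eq:colehopf}
\Phi_\gamma(t,x)=\frac1m\log\E\exp\big(m\,\Phi_\gamma(s,x+B_{s-t})\big),
\end{equation}
read as $\E\Phi_\gamma(s,x+B_{s-t})$ if $m=0$. For general $\gamma$, the number $\Phi_\gamma(0,0)$ is the limit of $\Phi_{\gamma_n}(0,0)$ along step functions $\gamma_n\in\cU$ with $\gamma_n\to\gamma$ in $L^1$ and $\ubq(\gamma_n)=\ubq(\gamma)$. The existence of this limit is reproved in Lemma~\ref{lem:representation}. The Parisi functional is
\begin{equation}\label{eq:functional}
\Par(\gamma)=\alpha\Phi_\gamma(0,0)+\frac12\int_0^{\ubq(\gamma)}\frac{\rmd q}{\lambda_\gamma(q)}+\frac12\log\big(1-\ubq(\gamma)\big),
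\qquad \lambda_\gamma(q)=\int_q^1\gamma(t)\,\rmd t .
\end{equation}

\begin{definition}\label{def:nogap}
A pair $(\kappa,\alpha)\in\R_-\times\R_+$ belongs to $\Lambda$ if $\Par$ attains its infimum over $\cU$ at some $\gamma_*$ for which $\lbq:=\lbq(\gamma_*)$ is smaller than $\ubq:=\ubq(\gamma_*)$ and $\gamma_*$ is strictly increasing on $[\lbq,\ubq]$.
\end{definition}

The following proposition is proved in Section~\ref{sec:var}.

\begin{proposition}\label{prop:martingale}
If $(\kappa,\alpha)\in\Lambda$, there is a non-negative $W\in L^2(\cF_{\ubq})$ such that
\[
B_{\ubq}+W\ge\kappa\ \text{ a.s.},\qquad
\alpha\E[W^2]=\ubq,\qquad
\alpha\E[W_t^2]\ge t\ \text{ for all }t\in[0,\ubq].
\]
\end{proposition}

\section{The algorithm}\label{sec:alg}

Suppose we choose a unit vector $\bv\in\R^M$ and let $\bu$ be the direction of $\bG^\top\bv$. Then $\bG\bu$ is approximately $\sqrt N\bv$ plus standard Gaussian noise. The algorithm repeats this step along orthogonal directions. The chosen vectors will add up to $W$, and the noises will add up to $B$. We write $o_{\P}(\sqrt N)$ for a random vector whose norm, divided by $\sqrt N$, tends to zero in probability.

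\begin{proposition}\label{prop:algorithm}
Let $T,c>0$, and let $W$ be a polynomial in $(B_s)_{s\in S}$ for a finite set $S\subset[0,T]$. Assume that
\begin{equation}\label{eq:slack}
\alpha\E[W_t^2]\ge t+c\qquad\text{for all }t\in[0,T],
\end{equation}
and set $\tau=\alpha\E[W^2]$. There is a deterministic algorithm, using $O(MN)$ operations, whose output satisfies
\[
\|\bsigma\|_2^2=\tau N\qquad\text{and}\qquad\frac1{\sqrt N}\bG\bsigma=\bY+o_{\P}(\sqrt N),
\]
where the coordinates of $\bY\in\R^M$ are independent copies of $B_\tau+W$.
\end{proposition}

We first describe a randomized algorithm, and remove the randomness at the end of the proof.

\subsection{The time grid}

The function $\psi(t)=\alpha\E[W_t^2]$ is non-decreasing and equals $\tau$ on $[T,\infty)$. Define
\[
t_0=0,\qquad t_k=\psi(t_{k-1}),\qquad \delta_k=t_k-t_{k-1}.
\]
If $t_{k-1}\le T$ then $\delta_k\ge c$, and otherwise $t_k=\tau$. So the sequence increases strictly until it reaches $t_n=\tau$ for some finite $n$. Let
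\[
D_1=W_0,\qquad D_k=W_{t_{k-1}}-W_{t_{k-2}}\quad(2\le k\le n).
\]
Each $D_k$ is a polynomial in the values of $B$ at the times of $S\cup\{t_0,\dots,t_n\}$ that do not exceed $t_{k-1}$. For a path $b$, we write $D_k(b)$ and $W(b)$ for these polynomials evaluated on $b$. Martingale increments are orthogonal, and $\alpha\E[(W-W_{t_{n-1}})^2]=\tau-t_n=0$. Hence
\begin{equation}\label{eq:increments}
\alpha\E[D_jD_k]=\delta_k\one\{j=k\}\qquad\text{and}\qquad D_1+\dots+D_n=W .
\end{equation}

\subsection{The iteration}

Assume $M,N>n$. We build orthonormal vectors $\bv_1,\dots,\bv_n\in\R^M$, orthonormal vectors $\bu_1,\dots,\bu_n\in\R^N$, and one path $b^a$ with $b^a_0=0$ for each row $a\le M$. Let $\bP_k$ and $\bQ_k$ be the orthogonal projections onto $\{\bv_1,\dots,\bv_k\}^\perp$ and $\{\bu_1,\dots,\bu_k\}^\perp$. At the start of round $k$ the paths are known on $[0,t_{k-1}]$. The round has three steps.
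\begin{enumerate}
\item Set $\by_k=(D_k(b^a))_{a\le M}$ and $\bv_k=\bP_{k-1}\by_k/\|\bP_{k-1}\by_k\|_2$. If the denominator vanishes, take instead a unit vector in the range of $\bP_{k-1}$, by any fixed rule.
\item Draw a fresh $\bz_k\sim N(0,\bI_M)$ and set
\[
\bx_k=\bQ_{k-1}\bG^\top\bv_k,\qquad
\bu_k=\frac{\bx_k}{\|\bx_k\|_2},\qquad
\bxi_k=\bP_k\bG\bu_k+(\bI-\bP_k)\bz_k .
\]
\item Extend each $b^a$ to $[t_{k-1},t_k]$ by a fresh Brownian bridge from $b^a_{t_{k-1}}$ to $b^a_{t_{k-1}}+\sqrt{\delta_k}\,\xi_{k,a}$.
\end{enumerate}
The output is
\[
\bsigma=\sqrt N\sum_{k=1}^n\sqrt{\delta_k}\,\bu_k .
\]
The bridges only have to be sampled at the times in $S$. The cost is therefore $2n$ matrix-vector products and $O(M+N)$ further operations.

\begin{lemma}\label{lem:conditioning}
The paths $b^1,\dots,b^M$ are independent standard Brownian motions on $[0,\tau]$, and $\|\bx_k\|_2^2$ has the $\chi^2$ distribution with $N-k+1$ degrees of freedom.
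\end{lemma}

\begin{proof}
Let $\cG_k$ be generated by the vectors $\bx_j,\bxi_j,\bz_j$ and the bridges of rounds $j\le k$. We show by induction that, given $\cG_k$, the matrix $\bP_k\bG\bQ_k$ is a standard Gaussian element of $\operatorname{ran}\bP_k\otimes\operatorname{ran}\bQ_k$. This holds for $k=0$.

Condition on $\cG_{k-1}$, which determines $\bv_k$, and put $\bA=\bP_{k-1}\bG\bQ_{k-1}$. Orthogonal components of a standard Gaussian are independent standard Gaussians. So $\bx_k=\bA^\top\bv_k$ is standard Gaussian on $\operatorname{ran}\bQ_{k-1}$, which gives the law of its norm, and it is independent of $\bP_k\bA$. Now condition also on $\bx_k$, which determines $\bu_k$. For the same reason,
\[
\bP_k\bA\bu_k=\bP_k\bG\bu_k\qquad\text{and}\qquad\bP_k\bA\bQ_k=\bP_k\bG\bQ_k
\]
are independent standard Gaussians on $\operatorname{ran}\bP_k$ and $\operatorname{ran}\bP_k\otimes\operatorname{ran}\bQ_k$. Since $\bz_k$ and the bridges are fresh, this completes the induction. It also shows that $\bxi_k\sim N(0,\bI_M)$ independently of $\cG_{k-1}$. Step 3 therefore extends the paths by independent Brownian pieces.
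\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}]
The $\bu_k$ are orthonormal, so $\|\bsigma\|_2^2=N\sum_k\delta_k=\tau N$. Since $\bG^\top\bv_j$ lies in the span of $\bu_1,\dots,\bu_j$, the inner product $\langle\bv_j,\bG\bu_k\rangle$ vanishes for $j<k$. For $j=k$ it equals $\|\bx_k\|_2$. Thus
\begin{equation}\label{eq:exact}
\bG\bu_k=\|\bx_k\|_2\,\bv_k+\bxi_k-(\bI-\bP_k)\bz_k .
\end{equation}
The last term has mean square norm $k$, and $\|\bx_k\|_2/\sqrt N\to1$ in probability. By Lemma~\ref{lem:conditioning}, the law of large numbers and~\eqref{eq:increments}, we have $\langle\by_j,\by_k\rangle/N\to\delta_k\one\{j=k\}$ in probability. The Gram--Schmidt step therefore gives $\sqrt{\delta_kN}\,\bv_k=\by_k+o_{\P}(\sqrt N)$. Multiplying~\eqref{eq:exact} by $\sqrt{\delta_k}$ and summing, we obtain
\[
\frac1{\sqrt N}\bG\bsigma=\sum_{k=1}^n\big(\sqrt{\delta_k}\,\bxi_k+\by_k\big)+o_{\P}(\sqrt N)
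=\big(b^a_\tau+W(b^a)\big)_{a\le M}+o_{\P}(\sqrt N),
\]
as required.

Finally, the algorithm consumes at most $d=n+|S|$ auxiliary standard Gaussian vectors in $\R^M$. To make it deterministic, use the last $d$ columns of $\bG$ for this purpose, run the iteration on the other columns, and pad $\bsigma$ with zeros. The only change in the proof is that $\|\bx_k\|_2^2$ has $d$ fewer degrees of freedom.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be given by Proposition~\ref{prop:martingale} and let $\eta>0$. Since $W\ge0$, we have $\alpha\E[(W_t+\eta)^2]\ge t+\alpha\eta^2$ on $[0,\ubq]$. Conditional expectation is a contraction on $L^2$. Hence every polynomial in $(B_s)_{s\le\ubq}$ that is close enough to $W+\eta$ satisfies~\eqref{eq:slack} with $T=\ubq$ and $c=\alpha\eta^2/2$. By density, we can choose such a polynomial $W^\eta$ within $L^2$ distance $2\eta$ of $W$.

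As $\eta\to0$, the number $\tau=\alpha\E[(W^\eta)^2]$ tends to $\ubq$, and $B_\tau+W^\eta$ tends in $L^2$ to $B_{\ubq}+W\ge\kappa$. Fix $\eta$ so small that
\[
\big|\sqrt{\tau/\ubq}-1\big|\le\eps\qquad\text{and}\qquad\alpha\E\big[(\kappa-B_\tau-W^\eta)_+^2\big]<\eps^2,
\]
and run the algorithm of Proposition~\ref{prop:algorithm} with $W^\eta$. The bound on $\|\bsigma\|_2$ is immediate. The map $y\mapsto(\kappa-y)_+$ is $1$-Lipschitz, so the law of large numbers gives
\[
\frac1N\Big\|\Big(\kappa\one-\frac1{\sqrt N}\bG\bsigma\Big)_+\Big\|_2^2\longrightarrow\alpha\E\big[(\kappa-B_\tau-W^\eta)_+^2\big]<\eps^2
\]
in probability.
\end{proof}

\section{Properties of the variational principle}\label{sec:var}

It remains to prove Proposition~\ref{prop:martingale}. Let $\cU_0=\{\gamma\in\cU:\ubq(\gamma)=\ubq\}$ and $L=1/(1-\ubq)$. All $\gamma\in\cU_0$ share the terminal condition $\phi(x)=\log\P(x+B_{1-\ubq}\ge\kappa)$. It is smooth and increasing, and it is concave by Pr\'ekopa's theorem. Moreover,
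\[
\phi(x)+\frac{Lx^2}{2}=\log\int_\kappa^\infty e^{Lxy-Ly^2/2}\,\rmd y+\text{const}.
\]
The right side is convex by H\"older's inequality. Its derivative is $L$ times the mean of a probability measure on $[\kappa,\infty)$. Therefore
\begin{equation}\label{eq:phi}
-L\le\phi''\le0\qquad\text{and}\qquad x+(1-\ubq)\phi'(x)\ge\kappa\quad\text{for all }x\in\R .
\end{equation}

From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\cF_{\ubq})$. For $\gamma\in\cU_0$, define an operator on this space by
\[
K_\gamma Z=\int_0^{\ubq}\gamma(t)Z_t\,\rmd t,\qquad\text{so that}\qquad
\langle Z,K_\gamma Z'\rangle=\int_0^{\ubq}\gamma(t)\E[Z_tZ'_t]\,\rmd t .
\]
It is symmetric and positive semidefinite, and $\|K_\gamma-K_{\gamma'}\|_{\rm op}\le\|\gamma-\gamma'\|_{L^1}$.

\subsection{A martingale representation of the Parisi PDE}

\begin{lemma}\label{lem:representation}
For every $\gamma\in\cU_0$, the limit defining $\Phi_\gamma(0,0)$ exists, and there are $X,Z\in L^2(\cF_{\ubq})$ with
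\begin{equation}\label{eq:representation}
X=B_{\ubq}+K_\gamma Z,\qquad Z=\phi'(X),\qquad \Phi_\gamma(0,0)=\E\phi(X)-\frac12\langle Z,K_\gamma Z\rangle .
\end{equation}
Furthermore, $t\mapsto\E[Z_t^2]$ is continuous on $[0,\ubq]$ and convex on $[0,\lbq(\gamma)]$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma$ is a step function, and write $\Phi=\Phi_\gamma$. Formula~\eqref{eq:colehopf} preserves concavity in $x$, by Pr\'ekopa's theorem. It also preserves convexity of $\Phi+Lx^2/2$, by H\"older's inequality. (Both claims are clear when $m=0$.) Hence $-L\le\partial_x^2\Phi\le0$. The function $\Phi$ is continuous, and it is smooth between the jumps of $\gamma$. By the bound on $\partial_x^2\Phi$, its difference quotients in $x$ converge uniformly, so $\partial_x\Phi$ is continuous too. The equation
\[
\rmd X(t)=\gamma(t)\,\partial_x\Phi(t,X(t))\,\rmd t+\rmd B_t,\qquad X(0)=0,
\]
has Lipschitz drift, and hence a square-integrable strong solution. It\^o's formula and~\eqref{eq:pde} give, along $(t,X(t))$,
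\[
\rmd(\partial_x\Phi)=\partial_x^2\Phi\,\rmd B_t,\qquad
\rmd\Phi=\frac12\gamma(t)(\partial_x\Phi)^2\,\rmd t+\partial_x\Phi\,\rmd B_t .
\]
Set $X=X(\ubq)$ and $Z=\phi'(X)$. The first identity shows that $Z_t=\partial_x\Phi(t,X(t))$. Taking expectations in the second then yields~\eqref{eq:representation}. The first identity also gives
\[
\E[Z_t^2]=Z_0^2+\int_0^t\E\big[\partial_x^2\Phi(s,X(s))^2\big]\,\rmd s,
\]
which is continuous in $t$. On $[0,\lbq(\gamma)]$ we have $X(s)=B_s$, and $\partial_x^2\Phi(s,B_s)$ is a bounded martingale by~\eqref{eq:colehopf} with $m=0$. The integrand is thus non-decreasing there, which proves convexity.

Next, let $(X,Z)$ and $(X',Z')$ correspond to step functions $\gamma,\gamma'\in\cU_0$. Since $\phi'$ is non-increasing and $L$-Lipschitz, and $K_\gamma$ is positive semidefinite,
\[
L^{-1}\|Z-Z'\|^2\le-\langle Z-Z',X-X'\rangle\le-\langle Z-Z',(K_\gamma-K_{\gamma'})Z'\rangle .
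\]
Therefore
\[
\|Z-Z'\|\le L\,\|\gamma-\gamma'\|_{L^1}\|Z'\| .
\]
The choice $\gamma'=\one_{[\ubq,1]}$ shows that $\|Z\|$ is bounded uniformly in $\gamma$. So $\gamma\mapsto(X,Z)$ is Lipschitz from $L^1$ to $L^2$, and it extends continuously to $\cU_0$. Since $\phi''$ is bounded, all three identities in~\eqref{eq:representation} pass to the limit. Along the step functions $\lfloor j\gamma\rfloor/j\in\cU_0$, which vanish on $[0,\lbq(\gamma))$, the second moments $\E[Z_t^2]$ converge uniformly in $t$ as $j\to\infty$. Continuity and convexity therefore pass to the limit as well.
\end{proof}

\subsection{Analysis of the minimizer}

Let $(X,Z)$ be the pair attached to $\gamma_*$ by Lemma~\ref{lem:representation}, and write $K=K_{\gamma_*}$ and $\lambda=\lambda_{\gamma_*}$. Consider the continuous function
\[
\Gamma(t)=\alpha\E[Z_t^2]-\int_0^t\frac{\rmd q}{\lambda(q)^2},\qquad t\in[0,\ubq].
\]

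\begin{lemma}\label{lem:optimality}
We have $\Gamma\ge0$ on $[0,\lbq]$ and $\Gamma=0$ on $[\lbq,\ubq]$.
\end{lemma}

\begin{proof}
Let $(X',Z')$ be attached to another $\gamma\in\cU_0$. Concavity gives $\phi(X')\le\phi(X)+Z(X'-X)$. Together with~\eqref{eq:representation} and $\langle Z-Z',K_\gamma(Z-Z')\rangle\ge0$, this yields
\begin{align}
\Phi_\gamma(0,0)&\le\E\phi(X)+\langle Z,K_\gamma Z'-KZ\rangle-\frac12\langle Z',K_\gamma Z'\rangle\nonumber\\
&\le\E\phi(X)-\langle Z,KZ\rangle+\frac12\langle Z,K_\gamma Z\rangle
=\Phi_{\gamma_*}(0,0)+\frac12\int_0^{\ubq}(\gamma-\gamma_*)(t)\E[Z_t^2]\,\rmd t .\label{eq:tangent}
\end{align}
Fix $s\in[0,\ubq]$, put $h=\one_{[s,1]}-\gamma_*$, and take $\gamma=\gamma_*+\theta h$, which lies in $\cU_0$ for $0<\theta<1$. By minimality of $\gamma_*$ and~\eqref{eq:tangent},
\[
0\le\frac2\theta\big(\Par(\gamma)-\Par(\gamma_*)\big)
\le\alpha\int_0^{\ubq}h(t)\E[Z_t^2]\,\rmd t-\int_0^{\ubq}\frac{\int_q^{\ubq}h(t)\,\rmd t}{\lambda_\gamma(q)\lambda(q)}\,\rmd q .
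\]
Both $\lambda_\gamma$ and $\lambda$ are at least $1-\ubq$ on $[0,\ubq]$. Letting $\theta\to0$ and using Fubini's theorem, we get $\int_0^{\ubq}h\Gamma\ge0$. Let $H(s)=\int_s^{\ubq}\Gamma$, and let $\mu$ be the measure with distribution function $\gamma_*$. The last inequality reads
\[
H(s)\ge\int H\,\rmd\mu\qquad\text{for all }s\in[0,\ubq].
\]
So the continuous function $H$ equals its minimum everywhere on the support of $\mu$. By Definition~\ref{def:nogap}, this support is $[\lbq,\ubq]$. As $H(\ubq)=0$, we conclude that $H\ge0$ on $[0,\ubq]$ and that $H=\Gamma=0$ on $[\lbq,\ubq]$.

On $[0,\lbq]$ the function $\lambda$ is constant, so $\Gamma$ is convex by Lemma~\ref{lem:representation}. If $\Gamma(s)<0$ for some $s<\lbq$, then convexity and $\Gamma(\lbq)=0$ force $\Gamma<0$ on $[s,\lbq)$. This gives $H(s)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:martingale}]
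Let $W=KZ+(1-\ubq)Z$. It is non-negative because $Z=\phi'(X)\ge0$. By~\eqref{eq:representation} and~\eqref{eq:phi},
\[
B_{\ubq}+W=X+(1-\ubq)\phi'(X)\ge\kappa .
\]
Since $\lambda'=-\gamma_*$ almost everywhere and $\lambda(\ubq)=1-\ubq$, integration by parts gives $W=\lambda(0)Z_0+\int_0^{\ubq}\lambda(s)\,\rmd Z_s$. Hence
\[
W_t=\lambda(0)Z_0+\int_0^t\lambda(s)\,\rmd Z_s .
\]
For $t\le\lbq$ this is $\lambda(0)Z_t$, so $\alpha\E[W_t^2]=t+\lambda(0)^2\Gamma(t)\ge t$, with equality at $t=\lbq$. On $[\lbq,\ubq]$, It\^o's isometry and $\Gamma=0$ give
\[
\alpha\,\rmd\E[W_t^2]=\alpha\lambda(t)^2\,\rmd\E[Z_t^2]=\rmd t .
\]
Thus $\alpha\E[W_t^2]=t$ on that interval, and in particular $\alpha\E[W^2]=\ubq$.
\end{proof}

\end{document}
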